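# Antiferromagnetic Splitting of the Hubbard Bands in the 2D Hubbard Model: Exact Results

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the half-filled 2D Hubbard model has multiple-peak spectra at strong coupling. No approximation to the self-energy or analytic continuation is used, and all bounds are uniform in the lattice size. For $U\ge14t$ and every temperature, the spectral function at $\vec k=(\pi/2,\pi/2)$ has a pair of maxima away from the Fermi energy. For sufficiently large $U$ and $T\le J/3$, where $J=4t^2/U$, each Hubbard band splits and the density of states has at least four peaks. This second splitting is forced by nearest-neighbor antiferromagnetic correlations and occurs without long-range order.

PACS numbers: 71.10.Fd, 71.27.+a

---

The half-filled square-lattice Hubbard model is the standard description of the parent compounds of the cuprates [1]. It has no magnetic order at any $T>0$ [2], yet strong spin fluctuations are expected to reshape its single-particle spectrum. How they combine with the Hubbard bands is a long-standing question.

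Quantum Monte Carlo (QMC) studies find four bands at $U=8t$ [3,4], but they use finite lattices and continue imaginary-time data numerically. Kyung [5] avoided both difficulties by extending the sum-rule theory of Vilk and Tremblay [6]. He obtained a split peak on the Fermi surface and, at larger $U$, four peaks in the spectral function and the density of states. His self-energy is an uncontrolled approximation. Later work has refined such theories [7], built enlarged operator bases [8], and reconstructed spectra from high-order strong-coupling series [9]. None of these methods certifies the number of peaks.

Rigorous results are recent. Grover proved a ground-state charge gap for $U>8(1+\sqrt2)t\simeq19.3t$ [10], and Mishra and Senthilkumar proved ground-state Néel order for sufficiently large $U$ [11]. Neither theorem determines the shape of the bands, and we know of no proof that four peaks exist. In this Letter we give one for the density of states of the exact model. We also prove that the Fermi-surface spectrum is not a single peak, at all temperatures and down to couplings below the threshold of Ref. [10]. Both results concern stronger coupling than the values $U=4t$ to $8t$ studied in Ref. [5].

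We set $t=1$ and work on an $L\times L$ torus, with $L\ge8$ a multiple of four. The Hamiltonian is $H=K+V$, where

$$
K=-\sum_{\langle xy\rangle\sigma}(c^\dagger_{x\sigma}c_{y\sigma}+{\rm H.c.}),\qquad V=\frac U2\sum_xq_x,\qquad q_x=(n_x-1)^2 . \tag{1}
$$

The projector $q_x$ detects a *defect*, meaning an empty or doubly occupied site. Averages are taken in the grand-canonical state $\propto e^{-H/T}$, which is half filled. On odd operators, $\mathcal LX=[X,H]$ is Hermitian for the inner product $(X,Y)=\langle\{Y,X^\dagger\}\rangle$. Its spectral measures in $c_{\vec k\uparrow}$ and $c_{0\uparrow}$ are the spectral function $A(\vec k,\omega)$ and the density of states $N(\omega)$.

On a finite lattice these are sums of delta functions, so peaks must be counted at a fixed resolution. A subscript $\eta$ denotes convolution with a normalized Gaussian of standard deviation $\eta$. The inequalities below are uniform in $L$ and hold in every thermodynamic limit.

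Our test for peaks is a form of the classical Gauss–Winckler inequality [12]. Let $\mu$ be an even probability measure with second and fourth moments $M_2$ and $M_4$. Put $a=3(M_2+\eta^2)$ and $f(x)=x(x^2-a)^2$. Integration by parts gives

$$
2\int_0^\infty f\,\mu_\eta'\,dx=a^2-5\int x^4\mu_\eta\,dx=9M_2^2-5M_4-12M_2\eta^2-6\eta^4\equiv D. \tag{2}
$$

Since $f\ge0$ for $x>0$, the condition $D>0$ forces $\mu_\eta$ to rise somewhere on the positive axis. It then has maxima at some $\pm x_0\ne0$. The task is to bound $M_4$ from above in the interacting thermal state.

We first apply the test at $\vec k=(\pi/2,\pi/2)$.

**(I)** *For $U\ge14$, $\eta\le1$ and every $T>0$, $A_\eta(\vec k,\omega)$ has local maxima at some $\pm\omega_0\neq0$. For sufficiently small $\eta$, the same holds whenever $U>6\sqrt5\simeq13.42$.*

Particle-hole symmetry makes $A(\vec k,\omega)$ even in $\omega$ at this momentum, and $[c_{\vec k\uparrow},K]=0$. Define $m_x=n_{x\downarrow}-\frac12$, $d_x=m_xc_{x\uparrow}$ and $R_x=[d_x,K]$. Since $m_x^2=\frac14$,

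$$
\mathcal Lc_{\vec k\uparrow}=Ud_{\vec k},\qquad \mathcal L^2c_{\vec k\uparrow}=\tfrac14U^2c_{\vec k\uparrow}+UR_{\vec k}.
$$

The first relation gives $M_2=U^2/4$. The second then implies $(c_{\vec k\uparrow},R_{\vec k})=0$, so

$$
M_4=\frac{U^4}{16}+U^2(R_{\vec k},R_{\vec k}). \tag{3}
$$

Let $b_{x\sigma}$ be half the sum of $c_{y\sigma}$ over the four neighbors $y$ of $x$. This is a canonical fermion mode. With $j_x=c^\dagger_{x\downarrow}b_{x\downarrow}-b^\dagger_{x\downarrow}c_{x\downarrow}$, $S^-_x=c^\dagger_{x\downarrow}c_{x\uparrow}$ and $\Delta_x=c_{x\downarrow}c_{x\uparrow}$,

$$
R_x=-2(m_xb_{x\uparrow}+j_xc_{x\uparrow})=-2(m_xb_{x\uparrow}-S^-_xb_{x\downarrow}-\Delta_xb^\dagger_{x\downarrow}). \tag{4}
$$

The function $\Phi(r)=(R_0,R_r)$ has the symmetry of the square. It vanishes for $|r_1|+|r_2|>2$, because odd operators with disjoint supports anticommute. Hence

$$
(R_{\vec k},R_{\vec k})=\sum_r\cos\frac{\pi r_1}2\cos\frac{\pi r_2}2\,\Phi(r)=\Phi(0,0)-4\Phi(2,0). \tag{5}
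$$

In our inner product $m_xb_{x\uparrow}$ has norm $\frac12$. The operator $j_xc_{x\uparrow}$ has norm at most $1$, since $j_x$ is anti-Hermitian with eigenvalues $0,\pm i$. The triangle inequality gives $\Phi(0,0)\le9$.

For $x=(0,0)$ and $y=(2,0)$ we have $\{b_{x\sigma},b_{y\sigma}^\dagger\}=\frac14$, so the second form of Eq. (4) yields

$$
\Phi(2,0)=\langle m_xm_y+S_x^+S_y^-+\Delta_x^\dagger\Delta_y\rangle=\tfrac32\langle S_x^+S_y^-+\Delta_x^\dagger\Delta_y\rangle .
$$

The last step uses the spin and pseudospin SU(2) symmetries [13]. With $I^z_x=(n_x-1)/2$ we have $m_x=I^z_x-S^z_x$. For distinct sites of one sublattice, the symmetries give $\langle S_x^+S_y^-\rangle=2\langle S^z_xS^z_y\rangle$, $\langle\Delta_x^\dagger\Delta_y\rangle=2\langle I^z_xI^z_y\rangle$ and $\langle I^z_xS^z_y\rangle=0$.

The sign of $\Phi(2,0)$ follows from spin reflection positivity [14]. The transformation $c_{x\downarrow}\to(-1)^xc^\dagger_{x\downarrow}$ preserves $K$ and changes the interaction into $-U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$, up to a constant. It also maps

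$$
S_x^+S_y^-+\Delta_x^\dagger\Delta_y+{\rm H.c.}\;\to\;O_\uparrow O_\downarrow,\qquad O_\sigma=c^\dagger_{x\sigma}c_{y\sigma}-c^\dagger_{y\sigma}c_{x\sigma}.
$$

Expand ${\rm Tr}\,e^{-H/T}O_\uparrow O_\downarrow$ in the transformed interaction. Every term is a power of $U$ times a time integral of the square of a real spinless trace. Therefore $\Phi(2,0)\ge0$.

We conclude that $M_4\le U^4/16+9U^2$ at all temperatures. Equation (2) gives

$$
D\ge\tfrac14U^4-45U^2-3U^2\eta^2-6\eta^4 ,
$$

which is positive in both stated ranges. This proves (I).

As $U$ grows, the Hubbard bands separate and the test can be applied within each of them. Here the spin correlations become decisive.

**(II)** *Let $\theta,\eta>0$ satisfy*

$$
\Gamma\equiv9.5-28\,\theta-50\,\eta^2>0 .
$$

*There are $U_0$ and $L_0$, depending only on $\theta$ and $\eta$, such that the following holds for $U\ge U_0$, $L\ge L_0$ and $0<T\le\theta J$. The function $N_\eta(\omega)$ has a local maximum in each of the four intervals*

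$$
\pm U/2+(0,5),\qquad \pm U/2+(-5,0).
$$

*Moving away from either band center $\pm U/2$ in either direction, its total rise within a distance $4$ is at least $\Gamma/650$.*

Admissible choices include $(\theta,\eta)=(1/5,1/4)$ and $(1/3,1/20)$. For small $\theta$ and $\eta$, the guaranteed rise is one fifth of the height of a flat band with the same weight and variance.

The proof has three steps. We bound the spin correlations, reduce each band to a one-hole problem, and compute its moments. Throughout, $C$ denotes constants independent of $U$, $T$ and $L$, and $U$ is large enough that $T\le1$.

*Spin correlations.* Let $\delta=\langle q_x\rangle$, and let $C_1$ and $C_2$ be $\langle\vec S_x\cdot\vec S_y\rangle$ for nearest and diagonal neighbors. A singly occupied product state has zero energy, so the free energy is nonpositive. Since $\|K\|\le4L^2$ and the entropy is at most $L^2\ln4$,

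$$
\delta\le\frac2U(4+T\ln4)\le\frac CU . \tag{6}
$$

By subadditivity, the entropy per site is then at most

$$
\ln2-\delta\ln\delta-(1-\delta)\ln(1-\delta)=\ln2+O(U^{-1/2}).
$$

Write $K=K_0+K_++K_-$, where $K_\pm$ changes the number of defects by $\pm2$ and $K_0$ conserves it. Then $[V,K_\pm]=\pm UK_\pm$. For the usual strong-coupling rotation [15], $W=\exp[(K_+-K_-)/U]$, Taylor's formula gives

$$
WHW^\dagger=V+K_0+H_2+E,\qquad H_2=\frac{[K_+,K_-]+[K_+-K_-,K_0]}U . \tag{7}
$$

The remainder is bounded by double commutators of sums of bond terms, so $\|E\|\le CL^2/U^2$. The rotation changes each local observable by at most $C/U$ in norm. In particular, Eq. (6) also holds in the rotated state.

Each bond term of $K_0$ is at least $-(q_x+q_y)$, so $V+K_0\ge0$ for $U\ge8$. The operator $H_2$ consists of $O(L^2)$ commutators of bond terms, each of norm $O(1/U)$. Project each commutator onto single occupancy of its own sites. Only the single-bond terms $J(\vec S_x\cdot\vec S_y-\frac14)$ survive. By the Schwarz inequality and Eq. (6), the projection changes each expectation value by $O(U^{-3/2})$. Thus

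$$
\langle H\rangle/L^2\ge J\,[\,2C_1-\tfrac12-CU^{-1/2}\,]. \tag{8}
$$

For an upper bound we use the trial state $W^\dagger|\phi\rangle$, where $|\phi\rangle$ is a singly occupied state of the commuting-gate type used in Ref. [16]. Rotate the spins on the odd sublattice by $\pi$ about the first axis. For $x$ even and $y$ odd, in terms of Pauli matrices,

$$
\vec S_x\cdot\vec S_y=\tfrac14(\tau^1_x\tau^1_y-\tau^2_x\tau^2_y-\tau^3_x\tau^3_y).
$$

Take

$$
|\phi\rangle=\prod_{\langle xy\rangle}e^{i\alpha\tau^1_x\tau^2_y}\,|\!\uparrow\cdots\uparrow\rangle,\qquad p=\cos2\alpha,\quad w=\sin2\alpha .
$$

The gates commute. Conjugating a product of Pauli matrices by them multiplies it by $p+iw\tau^1_x\tau^2_y$ for every bond whose generator anticommutes with it.

For $\tau^3_x\tau^3_y$ there are six such bonds, and only the constant term has a nonzero average. For $\tau^1_x\tau^1_y$ and $\tau^2_x\tau^2_y$ there are four, and only the term linear in the bond $\langle xy\rangle$ contributes. The three averages are $p^6$, $-wp^3$ and $wp^3$, respectively. Choosing $p=24/25$ and $w=7/25$ gives

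$$
2\langle\phi|\vec S_x\cdot\vec S_y|\phi\rangle=-\tfrac12(p^6+2wp^3)<-0.639 .
$$

By Eq. (7), the trial energy per site is at most $J(-0.639-\frac12+C/U)$. The Gibbs variational principle, Eq. (8) and the entropy bound now give

$$
2C_1\le-0.639+\theta\ln2+CU^{-1/2}. \tag{9}
$$

*Reduction to one hole.* Put $\mathcal G(s)=\langle\{c_{0\uparrow}(s),c^\dagger_{0\uparrow}\}\rangle$, where $s$ is real time. Then $|\mathcal G|\le1$ and

$$
N_\eta'(\omega)=\frac1{2\pi}\int is\,e^{i\omega s-\eta^2s^2/2}\,\mathcal G(s)\,ds .
$$

Times $|s|>s_0$ contribute arbitrarily little if $s_0$ is large, depending only on $\eta$ and the desired accuracy. For $|s|\le s_0$ we make three replacements.

First, we restrict $H$ to an open square box $B$ of radius $\ell\ge2$ around the origin. In the interaction picture with respect to the on-site operator $V$, the hopping remains a sum of even bond terms of norm at most $2$. For such time-dependent interactions, the Lieb–Robinson bound [17] states that the restriction changes $c_{0\uparrow}(s)$ by a norm error that vanishes as $\ell\to\infty$. The error is uniform in $|s|\le s_0$, in $U$ and in $L>2\ell+1$.

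Second, within the fixed box we replace the Hamiltonian by $V+K_0$. There $W=1+O(1/U)$ and $H_2+E=O(1/U)$, so Eq. (7) shows that the evolution operator changes by $O(1/U)$. The constant depends only on $\ell$ and $s_0$.

Third, we replace the state in $B$ by its normalized projection $\rho$ onto single occupancy. The probability of a defect in $B$ is at most $|B|\delta$. The error in trace norm is therefore $O(\sqrt{|B|/U})$.

The state $\rho$ is invariant under spin rotations and is annihilated by $V$ and $K_0$. After the three replacements, $\mathcal G(s)$ becomes

$$
\tfrac12e^{iUs/2}\sum_\sigma{\rm Tr}\,\rho\,c^\dagger_{0\sigma}e^{iK_0s}c_{0\sigma}
+\tfrac12e^{-iUs/2}\sum_\sigma{\rm Tr}\,\rho\,c_{0\sigma}e^{-iK_0s}c^\dagger_{0\sigma}. \tag{10}
$$

The first sum is the Fourier transform of a probability measure $\nu$, the spectrum of one hole in the spin background $\rho$. On states with one defect, $K_0$ has at most four entries $\pm1$ in each row. Hence $\nu$ is supported in $[-4,4]$. Changing the sign of the states with the hole on the odd sublattice reverses $K_0$, so $\nu$ is even.

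The second term of Eq. (10) has frequencies in $U/2+[-4,4]$. Its Gaussian tail near $-U/2$ vanishes as $U\to\infty$. Given $\epsilon>0$, we can therefore choose first $s_0$, then $\ell$, and finally $U_0$, so that

$$
\big|N_\eta'(-U/2+x)-\tfrac12\nu_\eta'(x)\big|\le\epsilon\qquad(|x|\le5). \tag{11}
$$

*Moments.* The moments of $\nu$ are sums over closed walks of the hole, as in the work of Nagaoka and of Brinkman and Rice [18]. There are four closed walks of two steps, so $M_2=4$. Of the $36$ closed walks of four steps, $28$ retrace themselves and restore every spin.

The other eight circle a plaquette and cyclically permute its three electrons. This permutation is even and carries no fermion sign. Averaged over the two orientations, it acts on the spins as

$$
\tfrac14+\vec S_1\cdot\vec S_2+\vec S_2\cdot\vec S_3+\vec S_1\cdot\vec S_3 .
$$

Indeed, both operators equal $1$ on total spin $\frac32$ and $-\frac12$ on total spin $\frac12$. Two of the three pairs are nearest neighbors and one is diagonal. At fixed $\ell$, therefore,

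$$
M_4=30+16C_1+8C_2+O(U^{-1/2}). \tag{12}
$$

Inserting this in Eq. (2), and using $C_2\le\frac14$ and Eq. (9), we obtain

$$
\begin{aligned}
D&=-6-80C_1-40C_2-48\eta^2-6\eta^4+O(U^{-1/2})\\
&\ge9.56-27.73\,\theta-48\eta^2-6\eta^4-O(U^{-1/2}).
\end{aligned} \tag{13}
$$

The hypothesis $\Gamma>0$ implies $\eta^2<0.19$, so $D\ge\Gamma$ for large $U$.

The function $\nu_\eta$ decreases for $x\ge4$. On $[0,4]$ we have $f\le161$, since $12\le a\le12.57$. Equation (2) then gives

$$
\int_0^4\max(\nu_\eta',0)\,dx\ge\Gamma/322 .
$$

For small enough $\epsilon$, Eq. (11) turns this into a total rise of $N_\eta$ of at least $\Gamma/650$.

Because $\nu$ is supported in $[-4,4]$, the slope $\nu_\eta'(5)$ lies below a negative constant depending only on $\eta$. Decreasing $\epsilon$ if necessary, $N_\eta'(-U/2+x)$ is positive at some $x\in(0,4)$ and negative at $x=5$. A maximum lies between these points. The evenness of $\nu$ gives the same conclusions on the other side of $-U/2$, and $N(\omega)=N(-\omega)$ gives them in the upper band. This proves (II).

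Equation (13) identifies the origin of the four peaks. At strong coupling and fine resolution they must appear whenever $2C_1+C_2$ stays a fixed distance below $-3/20$. A nearest-neighbor correlation $C_1<-1/5$ suffices. For uncorrelated spins $M_4=30$, and the test gives no conclusion. The criterion involves only one plaquette, in agreement with the QMC observation that four bands persist at short correlation length and cannot be attributed to zone folding [4].

A two-humped one-hole band is familiar from the retraceable-path approximation [18] and its refinements for a classical Néel background [19]. Result (II) establishes the splitting in the thermal Hubbard model, with all paths and quantum spin fluctuations included. It also locates the peaks. In Ref. [5] the inner pair stays near the Fermi energy and loses weight as $U$ grows. The four maxima found here lie within $5t$ of the band centers $\pm U/2$, however large $U$ becomes.

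These results have definite limits. They do not settle the behavior at $U=4t$ to $8t$, and we have not evaluated $U_0$, which our estimates would make large. Result (I) does not exclude an additional central peak. Result (II) concerns the density of states, and it neither resolves individual momenta nor identifies the inner peaks as quasiparticles.

In summary, the multiple-peak spectrum of the half-filled 2D Hubbard model can be established at strong coupling without approximation. The spectral function at $(\pi/2,\pi/2)$ has maxima away from the Fermi energy for $U\ge14t$ at every temperature. For sufficiently large $U$ and $T\le J/3$, short-range antiferromagnetic correlations split both Hubbard bands, and the density of states has at least four peaks in the thermodynamic limit.

---

[1] P. W. Anderson, Science **235**, 1196 (1987).

[2] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966); T. Koma and H. Tasaki, *ibid.* **68**, 3248 (1992).

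[3] A. Moreo *et al.*, Phys. Rev. B **51**, 12045 (1995); R. Preuss, W. Hanke, and W. von der Linden, Phys. Rev. Lett. **75**, 1344 (1995).

[4] C. Gröber, R. Eder, and W. Hanke, Phys. Rev. B **62**, 4336 (2000).

[5] B. Kyung, *Precursors of Antiferromagnetic and Hubbard Bands in the 2D Hubbard Model*, arXiv preprint (February 1998).

[6] Y. M. Vilk and A.-M. S. Tremblay, J. Phys. I France **7**, 1309 (1997).

[7] Y. M. Vilk and A.-M. S. Tremblay, arXiv:2602.06298; *When can we trust the TPSC+DMFT approach?*, arXiv:2612.34798.

[8] A. Dorneich *et al.*, arXiv:cond-mat/9909352.

[9] *Analytic strong-coupling expansion of the Hubbard model: high-order series in the thermodynamic limit and real-frequency spectra*, arXiv:2612.41313.

[10] T. Grover, arXiv:2612.19847.

[11] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[12] S. Dharmadhikari and K. Joag-Dev, *Unimodality, Convexity, and Applications* (Academic, Boston, 1988).

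[13] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[14] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989); K. Kubo and T. Kishi, Phys. Rev. B **41**, 4866 (1990).

[15] A. B. Harris and R. V. Lange, Phys. Rev. **157**, 295 (1967), where moments of the separate Hubbard bands are also derived; A. H. MacDonald, S. M. Girvin, and D. Yoshioka, Phys. Rev. B **37**, 9753 (1988).

[16] A. Anshu, D. Gosset, and K. Morenz Korol, arXiv:2003.14394.

[17] E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972); for fermions with time-dependent interactions, B. Nachtergaele, R. Sims, and A. Young, arXiv:1705.08553.

[18] Y. Nagaoka, Phys. Rev. **147**, 392 (1966); W. F. Brinkman and T. M. Rice, Phys. Rev. B **2**, 1324 (1970).

[19] E. Müller-Hartmann and C. I. Ventura, arXiv:cond-mat/9403046.
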